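\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\RR{\mathbb R}\def\CC{\mathbb C}
\def\CA{\mathcal A}\def\CS{\mathcal S}\def\CV{\mathcal V}
\def\CT{\mathcal T}\def\CF{\mathcal F}\def\CL{\mathcal L}
\def\sN{\mathsf N}\def\sG{\mathsf G}\def\sB{\mathsf B}\def\sK{\mathsf K}
\def\fg{\mathfrak g}\def\ve{\varepsilon}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\k{\kappa}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title{The Bochner--Krall problem in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all positive definite systems of orthogonal polynomials in two variables that are eigenfunctions of a partial differential operator of any finite order, with eigenvalues depending only on the total degree. Nothing is assumed about the support, the decay, or the existence of a weight function. Up to affine maps there are thirteen families: the five of Krall and Sheffer, and eight whose operator of least order has order four. Every family is a wrapped product, and two of them carry mass on a line. In each case the spectral operators are the polynomials in a single explicit operator.
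\end{abstract}
\maketitle

\section{Introduction}

Bochner \cite{B} found all polynomial systems of one variable that satisfy a second-order eigenvalue equation. In 1938, Krall \cite{K1} asked which orthogonal polynomials satisfy such an equation of some finite order, and he settled order four in \cite{K2}. The case of compactly supported measures was solved in \cite{KL}, and the full problem was solved very recently by Castillo and Shapiro \cite{CS}.

In several variables, a differential operator is called \emph{spectral} if it acts as a scalar on the orthogonal polynomials of each total degree. Krall and Sheffer \cite{KS} classified the spectral operators of order two in two variables; five of their families are positive definite. Higher-order equations for particular families on the ball and the triangle were constructed in \cite{DFP, I, MP}, without the requirement that the operator be spectral. Recently Xu \cite{X} examined wrapped products of classical weights and found four families that have a spectral operator of order four but none of order two. His work raises two questions: whether wrapped products account for all examples, and which orders can occur.

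We answer both questions in two variables, by solving Krall's problem for all positive definite functionals (Theorem \ref{thm:main}). There are thirteen families. All are wrapped products, and the least order of a spectral operator is always two or four. This differs from one variable, where the least order is unbounded. We do not treat three or more variables, nor indefinite functionals.

The main difficulty is to find the coordinates of the wrapped product when no bound on the order is available. We do this by measuring how fast a differential operator grows on polynomials of degree $n$. Positivity forces the growth exponent to be a weighted degree on the Weyl algebra, and the leading symbol for this degree singles out an invariant flag. The use of iterated commutators goes back to \cite{DG}, and that of weighted leading forms to \cite{D}. The construction in Lemma \ref{lem:v} is modeled on the proof that the Berkovich spectrum is nonempty \cite{Be}. The local estimate in Lemma \ref{lem:poles} has a one-variable counterpart in \cite{CS}.

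The next section describes the thirteen families and states the theorem. Section 3 contains the algebraic preliminaries, and Section 4 identifies the growth exponent. The invariant flag is found in Section 5, and the classification is completed in Section 6.

\section{Wrapped products and their spectral operators}

Let $\ell$ be a linear functional on $\RR[y,z]$ with $\ell(1)=1$ and $\ell(\phi^2)>0$ for all $\phi\ne0$. Let $\Pi_n$ be the space of polynomials of degree at most $n$, and let $\CV_n=\Pi_n\ominus\Pi_{n-1}$. A spectral operator is a differential operator with real polynomial coefficients that is scalar on each $\CV_n$.

\subsection{Measures of one variable}
We use the following measures, normalized to have mass one:
\begin{align*}
&\sN:\ e^{-t^2/2}dt \ \text{ on }\RR, &&\sB_{\a,\b}:\ t^\a(1-t)^\b dt\ \text{ on }[0,1],\\
&\sG_\a:\ t^\a e^{-t}dt\ \text{ on }\RR_+, &&\sK_\a:\ e^{-t}dt+\tfrac{2}{\a-1}\delta_0\ \text{ on }\RR_+ .
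\end{align*}
Here $\a,\b>-1$, and $\a>1$ for $\sK_\a$. The orthogonal polynomials of $\sN$, $\sG_\a$ and $\sB_{\a,\b}$ are eigenfunctions of $L_0=h_2\partial^2+h_1\partial$ with eigenvalues $-\theta(n)$, where $(h_2,h_1,\theta)$ equals, respectively,
$$
(1,-t,n),\quad (t,\a+1-t,n),\quad \big(t(1-t),\ \a+1-(\a+\b+2)t,\ n(n+\a+\b+1)\big).
$$
Those of $\sK_\a$ are Krall's Laguerre-type polynomials \cite{K2}. They are eigenfunctions, with eigenvalues $n(n+\a)$, of
$$
t^2\partial^4+(4t-2t^2)\partial^3+\big(t^2-(\a+5)t\big)\partial^2+\big((\a+1)t-\a+1\big)\partial .
$$

\subsection{The thirteen families}
A \emph{wrapped product} is the law of $(Y,\rho(Y)X)$, where $Y$ and $X$ are independent; see \cite{Ko, X}.

\begin{thm}\label{thm:main}
The functional $\ell$ has a nonscalar spectral operator if and only if, after an affine change of variables, it has the moments of one of the following wrapped products.
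$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\text{family}&Y&\rho(y)&X&\text{order}\\ \hline
1,2&\sN&1&\sN,\ \sG_a&2\\
3&\sG_\a&1&\sG_a&2\\
4&\sB_{\a,\b}&y&\sB_{a,b}\ \ (a+b+1=\a)&2\\
5&\sB_{\a,\a}&\sqrt{y(1-y)}&\sB_{\a-1/2,\a-1/2}&2\\ \hline
6&\sG_\a&\sqrt y&\sN&4\\
7,8,9&\sG_\a&y&\sN,\ \sG_a,\ \sK_\a&4\\
10,11,12&\sB_{\a,\b}&y&\sN,\ \sG_a,\ \sK_\a&4\\
13&\sB_{\a,\b}&\sqrt{y(1-y)}&\sN&4
\end{array}
$$
In each case the spectral operators are exactly the polynomials in the operator $\CL$ of \eqref{eq:CL}, whose order is given in the last column.
\end{thm}

Families 1--5 are those of Krall and Sheffer; family 4 is the triangle and family 5 is the disk. The fourth-order operators of \cite{X} are, in two variables, those of families 7, 10, 11, and 13 with $\a=\b$. The theorem is stated in terms of moments because $\ell$ need not determine a measure.

For the pairs $(Y,\rho)$ in the table, put $u(y,m)=\theta(m)+\rho^{-m}L_0(\rho^m)$, where $L_0$ and $\theta$ belong to $Y$. Explicitly,
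\begin{equation}\label{eq:u}
u(y,m)=\begin{cases}
m,&\rho=1,\\
\frac m2+\frac{m(m+2\a)}{4y},&\rho=\sqrt y,\\[2pt]
\frac{m(m+\a)}{y},&\rho=y,\\[2pt]
\frac{m(m+2\a)}{4y}+\frac{m(m+2\b)}{4(1-y)},&\rho=\sqrt{y(1-y)}.
\end{cases}
\end{equation}
The density of $Y$ multiplied by $\rho^{2m}$ is again classical, with operator $L_m=L_0+2mh_2(\rho'/\rho)\partial$. Its orthogonal polynomials $P^{(m)}_j$ are eigenfunctions, with eigenvalues $\theta(j+m)$, of
\begin{equation}\label{eq:Lm}
\theta(m)-L_m=\rho^{-m}\big(-L_0+u(y,m)\big)\rho^m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}: sufficiency and the last assertion]
Let $q_m$ be the orthogonal polynomials of $X$. The polynomials $P_j^{(m)}(y)\rho^mq_m(z/\rho)$ with $j+m=n$ form a basis of $\CV_n$. Let $M$ multiply such a polynomial by $m$, and set
\begin{equation}\label{eq:CL}
\CL=-h_2(y)\nabla^2-h_1(y)\nabla+u(y,M),\qquad \nabla=\partial_y+\frac{\rho'}{\rho}z\partial_z .
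\end{equation}
By \eqref{eq:Lm}, $\CL=\theta(n)$ on $\CV_n$. If $X$ is $\sN$ or $\sG_a$, then $M$ is a second-order differential operator in $z/\rho$. In the other cases, $u(y,M)$ is a function of $y$ times the Jacobi or Krall operator in $z/\rho$. Hence $\CL$ is a differential operator of the stated order. Its coefficients are polynomials, because it preserves polynomials.

The eigenvalues of any spectral operator are a polynomial $p(n)$, by \eqref{eq:D} below. It remains to see that $p\in\RR[\theta]$ when $Y$ is $\sB_{\a,\b}$. The operator restricts to an operator on $\RR[y]$ that commutes with $L_0$. If the restriction has order $r$, its leading coefficient is a multiple of $h_2^{r/2}$, so $r$ is even. Subtracting powers of $L_0$ successively gives $p\in\RR[\theta]$.
\end{proof}

For example, family 9 has mass on the line $z=0$, and its operator is
\begin{align*}
\CL={}&yz^2\partial_z^4+2z(2y-z)\partial_z^3-(\a+5)z\partial_z^2-2z\partial_y\partial_z-y\partial_y^2\\
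&+(y-\a-1)\partial_y+(z-\a+1)\partial_z .
\end{align*}
The rest of the paper proves necessity.

\section{Banded differential operators}

We now allow complex coefficients and put $\la\phi,\psi\ra=\ell(\phi\bar\psi)$. Write $x=(x_1,x_2)=(y,z)$, and let $\xi=(\xi_y,\xi_z)$ denote the symbols of the partial derivatives. Let $\CA$ be the algebra of differential operators with polynomial coefficients. The \emph{degree} of $x^i\partial^j$ is $|i|-|j|$. Let $E=y\partial_y+z\partial_z$, and let $N$ be the operator equal to $n$ on $\CV_n$.

Fix a nonscalar spectral operator $D$. It preserves each $\Pi_n$, and its part of degree zero is scalar on the forms of degree $n$. Applying this part to $y^n$ shows that
\begin{equation}\label{eq:D}
D=p(N)=p(E)+\text{terms of negative degree},
\end{equation}
where $p$ is a polynomial of degree $e\ge1$, which we take to be monic. Put $\delta_k(n)=p(n+k)-p(n)$. Fix $n_0$ such that, for $n\ge n_0$, the eigenspace of $p(n)$ is exactly $\CV_n$.

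An operator $T$ is \emph{banded} if it is a finite sum $\sum T_k$ with $T_k\CV_n\subset\CV_{n+k}$. Then
\begin{equation}\label{eq:ad}
[D,T]=\sum_k T_k\delta_k(N).
\end{equation}
Let $\CS$ be the algebra of banded elements of $\CA$. It contains $D$ and multiplication by every polynomial. A linear polynomial has only the components $k=0,\pm1$. Banded operators have adjoints. An operator belongs to $\CA$ exactly when all sufficiently long iterated commutators with $y$ and $z$ vanish, so $\CS^*=\CS$.

\subsection{A Pearson equation}

\begin{lem}\label{lem:f}
There is a nonzero real polynomial $f$ with $f\partial_y,f\partial_z\in\CS$.
\end{lem}

\begin{proof}
The principal symbols of the algebra $\CC(x)\CS$ are stable under $\partial/\partial\xi_i$. Hence the symbols of order one span a nonzero space over $\CC(x)$. If it has dimension two, we are done.

Otherwise it is spanned by the symbol of a vector field $W$ with coprime polynomial coefficients, and every symbol of order $r$ is a multiple of its $r$-th power. Descending in the order gives $D=\sum c_jW^j$ with polynomial $c_j$. If $W$ is constant, then $D$, and hence $p(E)$, commutes with a linear form, which is false. Since $D$ does not raise degrees, $W$ must therefore be affine and, by descent, all $c_j$ are constant. By \eqref{eq:D} the linear part of $W$ is a multiple of $E$, so $D=p(E)$ after a translation. Then $\ell(y^{2n})=0$ for large $n$, a contradiction.
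\end{proof}

The involution therefore extends to operators with rational coefficients, and $\partial_i^*=-\partial_i+\omega_i$ with $f\omega_i$ a polynomial. The $\partial_i^*$ commute, so the rational form $\omega=\sum\omega_idx_i$ is closed. As for every closed rational form on $\CC^2$,
$$
\omega=d\Phi+\sum c_j\,d\log q_j ,
$$
with polynomials $q_j$, constants $c_j$, and a rational function $\Phi$, which we take to be real.

\begin{lem}\label{lem:poles}
If $\ord D>e$, the denominator of $\Phi$ is a polynomial in one linear form.
\end{lem}

\begin{proof}
Let $Q=0$ be the reduced polar curve of $\Phi$, and let $\sigma$ be the principal symbol of $D$, of order $r$. Near a general point of the curve choose coordinates $(s,t)$ with $\Phi=s^{-\k}$, $\k\ge1$. Write $D=\sum P_b(s,t,\partial_s)\partial_t^b$. Since $D^*=D$, each $P_b$ keeps holomorphic coefficients under a substitution $\partial_s\mapsto\partial_s-\k s^{-\k-1}+c/s$.

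Give $s$ the weight $-1$ and $\partial_s$ the weight $\k+1$. The leading form of $P_b$ is $s^{-m}F(t,s^{\k+1}\xi_s)$, with $F$ polynomial in its second argument. Holomorphy before and after the substitution forces $F(t,\cdot)$ to vanish to order at least $m/(\k+1)$ at both $0$ and $-\k$. Thus $m\le(\k+1)a/2$, where $a=\ord P_b$. The top coefficient of $P_b$ vanishes to order at least $(\k+1)a-m\ge a$. Hence
\begin{equation}\label{eq:log}
\text{$\sigma$ is a polynomial in $s\xi_s$ and $\xi_t$ with holomorphic coefficients.}
\end{equation}

It follows that $Q^r$ divides $\sigma(x,dQ)$. The coefficients of $\sigma$ have degree less than $r$, because $r>e$. Hence $\sigma(x,dQ)=0$. So $\sigma$ is divisible by the symbol of the vector field $W$ with coprime coefficients that annihilates $Q$, and the quotient again satisfies \eqref{eq:log}. If $W$ were not constant, the coefficients of the quotient would have degree less than $r-1$. Repeating the argument would end in a nonzero polynomial of negative degree. Thus $W$ is constant.
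\end{proof}

\subsection{Weights and a normal form}
For $w\in\RR^2$, let $\nu_w$ be the weighted degree on $\CA$ in which $x_i$ has weight $w_i$ and $\partial_i$ has weight $1-w_i$. It is additive on products, $\nu_w(E)=1$, and
$$
\nu_w([T,T'])\le\nu_w(T)+\nu_w(T')-1 .
$$
Call $w$ \emph{feasible} if $\nu_w(D)\le e$. By \eqref{eq:D}, $(s,s)$ is feasible for large $s$.

Consider series $\sum_{k\le k_0}A_kr_k(E)$, where $A_k\in\CA$ is homogeneous of degree $k$ and $r_k$ is rational. They lie in the completion of the skew field $\Frac\CA$ with respect to the degree. Extend $\nu_w$ to them termwise, with $\nu_w(r(E))=\deg r$.

Suppose a series equals $p(E)+R+\cdots$, where $R$ has degree $-k$ and the omitted terms have lower degree. Conjugation by the exponential of $R\,(p(E)-p(E-k))^{-1}$ removes $R$. If $\nu_w(R)\le e$, the exponent has weight at most one, so this conjugation does not increase $\nu_w$. Iterating, we obtain a series $U=1+\cdots$ with $U^{-1}DU=p(E)$, such that conjugation by $U$ does not increase $\nu_w$ for any feasible $w$.

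To any fixed number of terms and for large $n$, $U$ sends a form of degree $n$ to the element of $\CV_n$ with that leading form. Hence, for $T\in\CS$, the series $U^{-1}TU$ is a finite sum $\sum\hat T_k$, where $\hat T_k$ is the action of $T_k$ on leading forms of large degree. In particular, the trace of any power of $T_0$ on $\CV_n$ is a rational function of $n$ for large $n$.

\begin{lem}\label{lem:upper}
If $w$ is feasible and $T\in\CS$, the norm of $T$ on $\CV_n$ is $O\big(n^{(\nu_w(T)+\nu_w(T^*))/2}\big)$.
\end{lem}

\begin{proof}
The squared norm is the spectral radius of $(T^*T)_0$ on $\CV_n$, which can be computed on leading forms. In the basis $n^{-w\cdot a}x^a$, $|a|=n$, a monomial $x^i\partial^j$ of degree zero has a single nonzero diagonal, with entries $O(n^{\nu_w(x^i\partial^j)})$. The spectral radius is at most the largest absolute row sum.
\end{proof}

\begin{lem}\label{lem:eps}
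There is a monic polynomial $\vartheta$ of degree $\ve\in\{1,2\}$ such that $p\in\CC[\vartheta]$ and $\vartheta(N)\in\Frac\CA$. Moreover, either $\ve=1$ or $\deg\Phi\le0$.
\end{lem}

\begin{proof}
We identify $N$ with $UEU^{-1}$ and $T_k$ with $U\hat T_kU^{-1}$. The field $\CC(N)\cap\Frac\CA$ contains $p(N)$. By L\"uroth's theorem it is generated by a monic polynomial $\vartheta(N)$, and $p\in\CC[\vartheta]$. Suppose $\ve=\deg\vartheta\ge2$. After adding a constant to $N$, we may assume that $\vartheta$ has no term of degree $\ve-1$.

Let $\Gamma_k$ be the curve $n\mapsto(\vartheta(n+k),\vartheta(n))$. For $k\ne0$ this parametrization is birational. Indeed, if the polynomial $g$ generates its function field, then $f_1(g(n+k))=\vartheta(n+k)=f_2(g(n))$ for two polynomials $f_1,f_2$ with the same leading term. So $g(n+k)-g(n)$ is bounded, and $g$ is linear. If $\Gamma_l=\Gamma_k$, the two parametrizations therefore differ by an affine map $\iota$, with $\vartheta(\iota n)=\vartheta(n)$ and $\vartheta(\iota n+l)=\vartheta(n+k)$. Affine symmetries of $\vartheta$ are rotations about $0$. Hence either $l=k$, or $l=-k$ and $\iota n=-n$.

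For $T\in\CS$ and a polynomial $G$ in two variables,
$$
T[G]:=\sum_lT_l\,G(\vartheta(N+l),\vartheta(N))\in\Frac\CA .
$$
Suppose $T_k\ne0$ with $k\ne0$. Choose $G_0$ that vanishes on all the curves $\Gamma_l\ne\Gamma_k$ occurring in this sum, but not on $\Gamma_k$. Write $n=G_1/G_2$ on $\Gamma_k$. If no other nonzero component of $T$ has the curve $\Gamma_k$, then $T[G_0G_2]N=T[G_0G_1]$, so that $N\in\Frac\CA$, a contradiction. Thus $T_{-k}\ne0$, and $T[G_0G_2^2]N^2=T[G_0G_1^2]$. Taking $T=y$ gives $\ve=2$.

We have also shown that the nonzero components of every $T\in\CS$ are placed symmetrically, so that $T$ and $T^*$ have the same degree. For $T=f\partial_i$ this gives $\deg\omega_i\le-1$, and hence $\deg\Phi\le0$.
\end{proof}

Give $x_i$ and $\partial_i$ any weights whose sum is positive for each $i$. Leading forms then commute and extend to $\Frac\CA$, and $D$ has positive weight. The leading form of $D$ is the $(e/\ve)$-th power of that of $\vartheta(N)$. A rational function with a polynomial power is a polynomial, so
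\begin{equation}\label{eq:power}
\text{every such leading form of $D$ is the $(e/\ve)$-th power of a polynomial.}
\end{equation}

\section{The growth exponent}

Let $\CT(n,C)$ be the set of $\psi\in\Pi_{Cn}$ with $\|\psi\|\le1$ whose coefficients are at most $n^{Cn}$ in modulus. For $T\in\CS$ define
$$
\g(T)=\sup_C\ \limsup_{n\to\infty}\ \sup_{\psi\in\CT(n,C)}\frac{\log\|T\psi\|}{\log n}.
$$
For $T\ne0$ we have $0\le\g(T)<\infty$, by Lemma \ref{lem:upper}. Also $\g(D)\le e$. If $s>\g(T)$ and $n$ is large, then $n^{-s}T$ maps $\CT(n,C)$ into some $\CT(n,C')$. The same holds for a product of $O(n)$ factors taken from a finite set of such operators. Below, $T1$ denotes the polynomial obtained by applying $T$ to $1$, regarded as a multiplication operator.

\begin{lem}\label{lem:gamma}
For $T,T'\in\CS$ and every polynomial $q$, the function $v=\g$ satisfies
\begin{gather}
\begin{gathered}
v(T+T')\le\max\{v(T),v(T')\},\qquad v(TT')\le v(T)+v(T'),\\
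v(T^*)=v(T),\qquad v([D,T])\le v(T)+e-1,
\end{gathered}\label{eq:v1}\\
v([q,T])\le v(q)+v(T)-1,\qquad v(T1)\le v(T).\label{eq:v2}
\end{gather}
\end{lem}

\begin{proof}
The first line of \eqref{eq:v1} is clear, and $\|T^*\psi\|^2\le\|TT^*\psi\|\,\|\psi\|$ gives the next identity. The spectral projections of $D$ on $\Pi_{Cn}$ are Lagrange polynomials in $D$, so they multiply coefficients by at most $n^{O(n)}$. Hence $e^{itN}$ maps $\CT(n,C)$ into some $\CT(n,C')$. The component $T_k$ is a finite combination of the operators $e^{itN}Te^{-itN}$, so $\g(T_k)\le\g(T)$. The bound for $[D,T]$ now follows from \eqref{eq:ad}.

For the first inequality in \eqref{eq:v2} we may take $q$ real. Put $T^{(0)}=T$, $T^{(s+1)}=[T^{(s)},q]$ and $r=\ord T$. Let $\eta>0$, let $\lambda$ be real with $|\lambda|\le n^{1-\g(q)-2\eta}$, and put $\chi=\sum_{j\le n}(i\lambda q)^j/j!$. For $\psi\in\CT(n,C)$ and large $n$,
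\begin{equation}\label{eq:taylor}
\Big\|\bar\chi T\chi\psi-\sum_{s\le r}\frac{(i\lambda)^s}{s!}T^{(s)}\psi\Big\|
\le n^{\g(T)+\eta}\sum_{k>n}\frac{(2n^{1-\eta})^k}{k!}=o(1).
\end{equation}
The case $T=1$ shows that multiplication by $\chi$, and likewise by $\bar\chi$, is almost isometric on these sets. Hence $\|\bar\chi T\chi\psi\|=O(n^{\g(T)+\eta})$. The sum on the left of \eqref{eq:taylor} is a polynomial in $\lambda$ of fixed degree. Extracting its linear coefficient gives $\g(T^{(1)})\le\g(T)+\g(q)-1+3\eta$.

We prove the last inequality by induction on $r$. Take $q=T1$ and suppose that $\g(q)>\g(T)$. We have
$$
q^{j+1}=T(q^j)-\sum_{s=1}^r\binom js\,(T^{(s)}1)\,q^{j-s},
$$
where $\g(T^{(s)}1)\le\g(T)+s(\g(q)-1)$ by induction. By the Cauchy--Schwarz inequality, $\|q^j\psi\|$ is log-convex in $j$. In particular $m_j=\|q^j\|\ge m_1^j$, so $q^j/m_j\in\CT(j,C)$. Therefore
$$
m_{j+1}\le C\sum_{s=0}^r j^{\g(T)+s\g(q)+\eta}\,m_{j-s}.
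$$
For small $\eta$ this yields $m_j\le C^jj^{cj}$ with some $c<\g(q)$. If $\psi\in\CT(n,C)$, the bound on its coefficients gives $\|\psi\bar\psi\|\le n^{C'n}$. For $J=Kn$, log-convexity gives
$$
\|q\psi\|\le\|q^J\psi\|^{1/J}\le\big(m_{2J}\|\psi\bar\psi\|\big)^{1/2J}=O(n^{c+C'/2K}).
$$
Letting $K\to\infty$, we obtain $\g(q)\le c$, a contradiction.
\end{proof}

Call $v:\CS\to[-\infty,\infty)$ \emph{admissible} if it satisfies \eqref{eq:v1} and \eqref{eq:v2}, and lies in the pointwise closure of the functions $T\mapsto\g(Tg)-\g(g)$, where $g$ runs over the nonzero real polynomials. By Cauchy--Schwarz, $2\g(Tg)\le\g(T^*Tg)+\g(g)$. Hence an admissible $v$ satisfies
\begin{equation}\label{eq:Cstar}
v\le\g,\qquad v(T^*T)=2v(T).
\end{equation}

\begin{lem}\label{lem:v}
For each nonzero real polynomial $\Theta$ there is an admissible $v$ such that $v(\Theta)=\g(\Theta)$ and $v(Tq)=v(T)+v(q)$ for all $T\in\CS$ and all polynomials $q$.
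\end{lem}

\begin{proof}
Let $v$ be admissible, and let $g$ be real with $v(g)>-\infty$. By \eqref{eq:Cstar}, $v(g^k)=kv(g)$. Define, as a decreasing limit,
$$
v_g(T)=\lim_{k\to\infty}\big(v(Tg^k)-kv(g)\big).
$$
We claim that $v_g$ is admissible. Moving $g^{2k}$ through $T'$ and using \eqref{eq:v2} gives
$$
v(TT'g^{2k})\le v(Tg^k)+\max_{s\le\ord T'}\big(v(g^{k-s}T')+sv(g)\big).
$$
With $T=1$ this shows that $v_g(T')\le v_g(T'^*)$, so equality holds. The general case then gives submultiplicativity. The remaining inequalities follow from
\begin{gather*}
[D,T]g^k=[D,Tg^k]-T[D,g^k],\qquad (T1)g^k=(g^kT)1,\\
[q,T]g^{2k}=[qg^k,Tg^k]-q[g^k,Tg^k].
\end{gather*}
This proves the claim. Clearly $v_g\le v$ and $v_g(Tg)=v_g(T)+v(g)$.

Consider the admissible $v$ with $v(T\Theta)=v(T)+\g(\Theta)$ for all $T$. This set contains $\g_\Theta$, and it is stable under decreasing limits and under $v\mapsto v_g$. By Zorn's lemma it has a minimal element, and this satisfies $v_g=v$ for every such $g$. This proves the lemma for real $q$. For complex $q$, apply the real case to $q\bar q$.
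\end{proof}

\begin{thm}\label{thm:weight}
After a real affine change of variables, there is a feasible $w$ with $0\le w_1\le w_2$ for which one of the following holds.
\begin{enumerate}
\item $w=0$ and $\ord D=e$.
\item $w_2>0$, $\ord D>e$, $\nu_w(T^*)=\nu_w(T)$ for all $T\in\CS$, and $\g(T)=\nu_w(T)$ whenever $\nu_w(T)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Theta$ be the product of $f$ and the nonzero coefficients of $D$, and take $v$ from Lemma \ref{lem:v}. The coefficients of $T=\sum t_j\partial^j\in\CS$ are obtained by applying iterated commutators with $y$ and $z$ to $1$. So \eqref{eq:v2} gives
\begin{equation}\label{eq:coef}
v(t_j)\le v(T)+j_1(v(y)-1)+j_2(v(z)-1).
\end{equation}
If $v(q)=-\infty$, then $v(\partial_iq)=-\infty$, because $[f\partial_i,q]=f\partial_iq$. Hence $v$ is finite on nonzero polynomials.

Suppose $v\le0$ on linear forms. Then $v\le0$ on all polynomials. Since $v(\Theta)\ge0$, $v$ vanishes on each nonzero coefficient of $D$. By \eqref{eq:coef}, $\ord D=e$, and (1) holds.

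Otherwise, choose a real basis $1,y,z$ of $\Pi_1$ adapted to the filtration by $v$, with $w_1=v(y)\le w_2=v(z)$ and $w_2>0$. Then $v=\nu_w$ on $\Pi_1$. We claim that $v=\nu_w$ on all polynomials.

If not, then $v<\nu_w$ on some irreducible $w$-homogeneous polynomial, which must be a nonlinear binomial. Let $\mathcal G$ be the graded algebra of $\CS$ with respect to $v$. The classes of $y$ and $z$ are central by \eqref{eq:v2}, and they are not zero divisors. After inverting them we have a relation
$$
y^a=cz^b,\qquad c\ne0,\qquad \mu:=b/a=w_1/w_2<1,\qquad\mu\ne0 .
$$
Put $Y_j=(\ad D)^jy$ and $Z_j=(\ad D)^jz$, and take their classes in degrees $w_1+j(e-1)$ and $w_2+j(e-1)$. These classes are central, since $\ad D$ induces a derivation of $\mathcal G$.

Since $y$ has only the components $k=0,\pm1$, we have $Y_3=A(N)Y_2+B(N)Y_1$, and likewise for $Z_3$. Here $A=-\delta_1-\delta_{-1}$ has degree at most $e-2$, and $B=-\delta_1\delta_{-1}$. Thus
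$$
Y_3Z_1-Z_3Y_1=A(N)(Y_2Z_1-Z_2Y_1)+B(N)[Y_1,Z_1].
$$
A polynomial in $N$ on the left raises growth exponents by at most its degree, so $Y_3Z_1=Z_3Y_1$ in $\mathcal G$. Differentiating $y^a=cz^b$ three times and substituting, we obtain
$$
Z_1^2R=0\ \text{ in }\mathcal G,\qquad R:=3zZ_2+(\mu-2)Z_1^2 .
$$
By \eqref{eq:Cstar}, a homogeneous central nilpotent element of $\mathcal G$ is zero. So $Z_1R=0$. Differentiating gives $Z_2R^2=0$, hence $R^3=0$ and $R=0$ in $\mathcal G$. This means
\begin{equation}\label{eq:R}
v(R)<2w_2+2e-2 .
\end{equation}

We now use positivity. Let $z_\pm$ be the components of $z$ with $k=\pm1$. By \eqref{eq:ad}, the components with $k=0$ satisfy
$$
(zZ_2)_0=-(Z_1^2)_0=z_-z_+\delta_1(N)^2+z_+z_-\delta_{-1}(N)^2=(Z_1^*Z_1)_0 .
$$
Hence $R_0=(5-\mu)(Z_1^*Z_1)_0$, where $5-\mu>0$. Also, by \eqref{eq:ad},
$$
R_0\,N^4\prod_{k=\pm1,\pm2}\delta_k(N)=\sum_{j=0}^4\big((\ad D)^jR\big)c_j(N),\qquad\deg c_j\le4e-j(e-1).
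$$
The polynomial in $N$ on the left has degree $4e$ and positive leading coefficient. Since $Z_1$ has two components, $Z_1^*Z_1\le2(Z_1^*Z_1)_0$. For a fixed real polynomial $g$ and $\psi\in\CT(n,C)$, it follows that
$$
\|Z_1D^2g\psi\|^2\le C'\sum_j\|c_j(N)g\psi\|\,\big\|((\ad D)^jR)^*g\psi\big\|+O(1),
$$
where the last term accounts for finitely many low degrees. Pass to exponents, subtract $2\g(g)$, and take the limit defining $v$. This gives $2v(Z_1D^2)\le\max\{0,v(R)+4e\}$.

By \eqref{eq:R}, $v(Z_1D^2)<w_2+3e-1$. The same bound holds for $[D^3,z]=3Z_1D^2+3Z_2D+Z_3$. By \eqref{eq:coef}, the coefficient of $\partial_z^{3e-1}$ in $[D^3,z]$ has $v<3ew_2$. But by \eqref{eq:D} this coefficient is $3e\,z^{3e}$ plus terms of lower degree, so it has $v=3ew_2$. This contradiction proves the claim.

Now \eqref{eq:coef} says that $\nu_w\le v\le\g$ on $\CS$, so $w$ is feasible. By Lemma \ref{lem:upper},
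$$
\max\{\nu_w(T),\nu_w(T^*)\}\le\g(T)\le\max\big\{0,\tfrac12(\nu_w(T)+\nu_w(T^*))\big\}.
$$
This proves the two equalities in (2) when $\nu_w(T)>0$. Multiplying $T$ by a power of $z$ gives $\nu_w(T^*)=\nu_w(T)$ in general. Since $\g(z)>0$, the weight $0$ is not feasible, so $\ord D>e$.

Finally, suppose $w_1<0$. Then $\g(y)=0$, and $\g(y^kf\partial_y)=0$ for large $k$. By \eqref{eq:v2}, $\g(y^kf)\le-1$, which is impossible.
\end{proof}

\section{The invariant flag}

Fix $w$ as in Theorem \ref{thm:weight}. If $\nu_w(T)\le s$, let $T_{[s]}(x,\xi)$ be the part of weight $s$ of the symbol of $T$. By \eqref{eq:power},
$$
D_{[e]}=H^{e/\ve},\qquad H=(x\cdot\xi)^\ve+\text{terms of negative degree},
$$
where $H$ is a real polynomial of weight $\ve$.

\subsection{Positivity of the leading symbol}
In this subsection we assume $w_1>0$. The involution preserves $\nu_w$, so $\nu_w(\omega_i)\le1-w_i$ and $\nu_w(\Phi)\le1$. Let $\Phi_0$ be the leading form of $\Phi$ if $\nu_w(\Phi)=1$, and let $\Phi_0=0$ otherwise. On leading symbols, the involution conjugates the coefficients and replaces $\xi$ by $d\Phi_0-\xi$. Hence
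$$
h(x,k)=D_{[e]}\big(x,\tfrac12d\Phi_0(x)+ik\big)
$$
is real for real $x$ and $k$. By Lemma \ref{lem:poles}, the denominator of $\Phi_0$ is a power of a $w$-homogeneous linear form, and $\deg\Phi_0\le\deg\Phi$.

\begin{lem}\label{lem:real}
Let $\mathcal O$ be the set of $x\in\RR^2\setminus\{0\}$ at which $\Phi_0$ is regular. There is a nonempty, relatively closed set $\Omega\subset\mathcal O$ such that $h>0$ on $\Omega\times\RR^2$. If $w_1<w_2$, then $\Omega$ contains an open quadrant.
\end{lem}

\begin{proof}
By Lemma \ref{lem:upper}, each $T\in\CS$ has norm $O(n^{\nu_w(T)})$ on $\CV_n$. Call $(x,\xi)\in\CC^4$ \emph{attained} if, for some $C$ and along some sequence $n\to\infty$, there are unit vectors $\psi_n\in\bigoplus_{n/C\le j\le Cn}\CV_j$ such that
$$
n^{-s}T\psi_n-T_{[s]}(x,\xi)\psi_n\to0\qquad\text{whenever } T\in\CS,\ \nu_w(T)\le s .
$$
Since $\CS$ has countable dimension, diagonal arguments apply. Let $\Omega$ be the set of $x\in\mathcal O$ for which $(x,\frac12d\Phi_0+ik)$ is attained for some real $k$.

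\emph{Existence.} Let $F$ be the product of $yzf$ and the denominator of $\Phi$, and let $s=\nu_w(F)=\g(F)>0$. Suppose the norm of $F$ on $\CV_n$ were $o(n^s)$. The traces on $\CV_n$ of successive powers of $(F^*F)_0$ are rational in $n$. Their degrees would increase at each step by at most the largest integer $m<2s$. This would give $2\g(F)\le m$, which is false. Hence there are unit vectors $\psi_n\in\CV_n$ with $\|F\psi_n\|\ge cn^s$ along a sequence.

Along a subsequence, the limits of $\la n^{-\nu_w(T)}T\psi_n,\psi_n\ra$ define a positive functional on the commutative graded algebra of $\CS$. The associated representation consists of commuting bounded normal operators, and $F$ is not represented by zero. Choose a point of the joint spectrum at which $F$ does not vanish. Since $f\partial_i\in\CS$, this character is evaluation at a point $(x,\xi)$. Since it respects the involution, $x$ is real and $\xi+\bar\xi=d\Phi_0(x)$. It is a joint approximate eigenvalue, so the point is attained. Thus $\Omega$ contains a point with $yz\ne0$.

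\emph{A lower bound.} At an attained point, $\psi_n$ concentrates on the degrees $(h^{1/e}+o(1))n$. The norm bounds for $y$ and $z$ then give
\begin{equation}\label{eq:lower}
h\ge c\,\big(|y|^{e/w_1}+|z|^{e/w_2}\big),
\end{equation}
with $c>0$ independent of the point. By a diagonal argument, the attained pairs $(x,k)$ therefore form a closed subset of $\mathcal O\times\RR^2$. Rescaling $n$ shows that $\Omega$ is invariant under $(y,z)\mapsto(t^{w_1}y,t^{w_2}z)$ for $t>0$.

\emph{Translation in $k$.} Let $\chi$ be the Taylor polynomial of degree $\lfloor n/2C\rfloor$ of $\exp(i\lambda n^{1-w_j}x_j)$. For small real $\lambda$, the error in \eqref{eq:taylor} is exponentially small, by the norm bounds above. Hence the vectors $\chi\psi_n$ attain the point with $k_j$ replaced by $k_j+\lambda$. For $x\in\Omega$, the set of attained $k$ is thus open and closed, so it is all of $\RR^2$. Together with \eqref{eq:lower}, this proves the first assertion.

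\emph{The flow of $h$.} Put $D'=n^{1-e}D$. By \eqref{eq:ad}, the series
$$
n^{-s}e^{itD'}Te^{-itD'}\psi_n=\sum_j\frac{(it)^j}{j!}\,n^{-s}\big((\ad D')^jT\big)\psi_n
$$
converges uniformly in $n$. Commutators become Poisson brackets of leading symbols. So, for small $t$, the vectors $e^{-itD'}\psi_n$ attain the points of the trajectory $\dot x=\partial_kh$, $\dot k=-\partial_xh$.

Let $w_1<w_2$, and let $x\in\Omega$ with $yz\ne0$. In $D_{[e]}$, the coefficients of $\xi_z^e$ and $\xi_y\xi_z^{e-1}$ are exactly $z^e$ and $eyz^{e-1}$, since terms of lower degree have lower weight. Hence the coefficient of $\xi_z^{e-1}$ in
$$
\det\big((w_1y,w_2z),\ \partial_\xi D_{[e]}\big)
$$
is $e(w_1-w_2)yz^e\ne0$. So for some $k$ the velocity $\dot x$ is transversal to the scaling orbit, and $x$ is an interior point of $\Omega$. The set $\mathcal O$ contains the open quadrants, and $\Omega$ is open and closed in each of them.
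\end{proof}

\begin{prop}\label{prop:root}
If $w_1>0$, then $w_1\le1$ and $\ve=1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:eps}, it suffices to show that $w_1\le1$ and $\deg\Phi_0\ge1$. Since $D_{[e]}(x,0)=0$, Lemma \ref{lem:real} gives $\Phi_0\ne0$. If $w_1=w_2$, then $\Phi_0$ is homogeneous of degree $1/w_1$, which must be a positive integer.

Let $w_1<w_2$. Then $\Phi_0$ is a Laurent polynomial, and it suffices to find in it a monomial with nonnegative exponents. Suppose there is none. The function $\Phi_0$ is regular along one axis, say $z=0$; the other case is symmetric. It has no term free of $z$, since such a term would be $y^{1/w_1}$. So on the axis, $d\Phi_0=(0,cy^{-l})$ with $l\ge1$.

By Lemma \ref{lem:real}, $\Omega$ contains a point $(y,0)$, and $D_{[e]}(y,0;0,\frac12cy^{-l})>0$ there. Thus $c\ne0$, so $\xi_z$ has weight $-lw_1$, and $D_{[e]}$ contains a monomial $y^a\xi_z^b$. By \eqref{eq:D}, $a<b$. The weight of this monomial is $(a-lb)w_1<0$, whereas it must equal $e$.
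\end{proof}

\subsection{Triangular form}

\begin{thm}\label{thm:flag}
In suitable real affine coordinates, $D$ preserves each of the spaces $\CF_m=\bigoplus_{j\le m}z^j\CC[y]$.
\end{thm}

\begin{proof}
Define the \emph{charge} of $y^iz^j\xi_y^a\xi_z^b$ to be $j-b$. We must arrange that $D$ has no term of positive charge. Suppose it has one. Perturb the charge generically to a system of weights allowed in \eqref{eq:power}. The leading form of $D$ is then a multiple of $(y^iz^j\xi_y^a\xi_z^b)^{e/\ve}$ with $j>b$. This monomial has negative degree by \eqref{eq:D}, so $a\ge2$. Feasibility gives
\begin{equation}\label{eq:vertex}
iw_1+a(1-w_1)+(j-b)w_2+b\le\ve .
\end{equation}
If $w_1=0$, this forces $w=0$ and $\ve=2$. If $w_1>0$, Proposition \ref{prop:root} gives $2(1-w_1)+w_2\le1$, which forces $w=(1,1)$. In both cases equality holds in \eqref{eq:vertex}, so $H$ has a term of positive charge. In both cases, too, $\nu_w$ is invariant under linear changes of variables. It therefore suffices to find real linear coordinates in which $H$ has no such term.

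\emph{Case $w=0$.} Here $H=(x\cdot\xi)^2+x\cdot K(\xi)+K_0(\xi)$, with $K$ and $K_0$ quadratic. The real cubic form $\det(K(\xi),\xi)$ has a real zero $\xi\ne0$. Moving it to $(1,0)$ removes $z\xi_y^2$, the only possible term of positive charge.

\emph{Case $w=(1,1)$.} Here $H=x\cdot W(\xi)$, where $W(\xi)=\xi+O(|\xi|^2)$ is a real polynomial vector field. We need a real line through $0$ to which $W$ is tangent; we then take it to be $\xi_z=0$.

Identify functions linear in $x$ with vector fields on the $\xi$-plane, so that Poisson brackets become Lie brackets. Let $\fg$ be the real Lie algebra generated by $W$ and the constant fields. Choose formal coordinates $\pi=\xi+O(|\xi|^2)$ in which $W$ is the Euler field. The identity $(\ad N)^3x_i=(\ad N)x_i$ passes to leading forms. So the constant field $a\cdot\partial_\xi$ equals
$$
a\cdot\partial_\pi+B_a+C_a,
$$
with $B_a$ linear and $C_a$ quadratic in $\pi$. Thus $\fg=\bigoplus\fg_k$ is graded by $\ad W$, with $\dim\fg_{-1}=2$, and $\fg_0\subset\mathfrak{gl}_2(\RR)$ contains the identity. The substitution $\xi\mapsto d\Phi_0-\xi$ reverses brackets and fixes $y$ and $z$. It also fixes $H$, because it fixes $H^e$ and $h(x,0)\ne0$ on $\Omega$. It therefore exchanges $\fg_1$ and $\fg_{-1}$, so $\dim\fg_1=2$.

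If $\fg_0$ preserves a real line $\RR a$, then $B_a$ and $C_a$ are tangent to it, since $B_a$ and $[a\cdot\partial_\pi,C_a]$ lie in $\fg_0$. If $\fg_0=\mathfrak{gl}_2(\RR)$, then $\fg_1$ is the unique two-dimensional submodule of the quadratic fields, and this consists of radial fields. We then choose $a\ne0$ with $\det(B_a(a),a)=0$, which is a cubic equation. In both situations the line $\pi\in\RR a$ is the orbit of $a\cdot\partial_\xi$ through $0$. Hence it is the line $\xi\in\RR a$, and $W$ is tangent to it.

The only other possibility is that $\fg_0$ is the algebra of scalars of a complex structure. Then the commuting fields $a\cdot\partial_\xi$ are holomorphic in $\pi$, so $\xi$ is a holomorphic coordinate and $W$ is holomorphic in $\xi$. For $x\in\Omega$, the function $k\mapsto H(x,\frac12d\Phi_0+ik)$ is then a nonconstant harmonic polynomial. Its $e$-th power is positive, so its argument is constant. This contradicts Liouville's theorem.
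\end{proof}

\section{The classification}

\subsection{One variable}
The first assertion of the next proposition is due to Castillo and Shapiro \cite{CS}. We include a proof, since it follows quickly from the preceding sections.

\begin{prop}\label{prop:1D}
Let a positive definite functional on $\RR[t]$ have a nonscalar spectral operator with eigenvalues $p(n)$, where $p$ is monic. Up to an affine map, it is given by $\sN$, $\sG_a$ or $\sB_{a,b}$, with possible masses at the finite endpoints.

If $\deg p=1$, it is $\sN$ or $\sG_a$. If $p(n)=n(n+\lambda)$, it is $\sN$, $\sG_a$, $\sK_\lambda$, or $\sB_{a,b}$ with $a+b+1=\lambda$.
\end{prop}

\begin{proof}
Sections 3, 4 and 5.1 apply in one variable, with a single weight $w$; the steps that involve two distinct weights are not needed. Let $r=\ord D$. Using $(\ad t)^{r-1}D$, we may take $f$ to be the leading coefficient of $D$. By \eqref{eq:power}, $f$ is a multiple of $f_0^{e/\ve}$ for a polynomial $f_0$.

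Since $w\le1$, Lemma \ref{lem:upper} shows that a representing measure $\mu$ has an exponential moment. The formula for $(f\partial)^*$ therefore gives $f\mu'=-(f\omega)\mu$ in the sense of distributions. So $\mu$ is a multiple of $\exp(-\int\omega)$ on each interval free of zeros of $f_0$, with possible masses at these zeros. By \eqref{eq:log}, $\Phi$ can have a pole only where $f$ vanishes to order $r$.

If $w=0$, then $r=e$, $\deg f_0=\ve$, and the support is compact and infinite. So $f_0$ has two distinct real zeros and $\ve=2$. Then $\Phi$ is constant, and the density is a Jacobi weight.

If $w>0$, then $r>e$, $\ve=1$, and $\Phi$ is a polynomial of degree $1/w$. Feasibility gives $w\deg f_0+(r/e)(1-w)\le1$, where $r/e\ge2$ is an integer. So either $w=1/2$ and $f_0$ is constant, or $w=1$ and $\deg f_0\le1$. By integrability the density is a Hermite or a Laguerre weight.

Now let $\deg p\le2$. In the compact case $r=e=2$, and Bochner's theorem gives $\sB_{a,b}$ with $a+b+1=\lambda$. It remains to consider a Laguerre weight with a mass $A>0$ at $0$.

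Let $s_j$ be the coefficient of $t^{j-1}$ in the monic orthogonal polynomial $P_j$. The eigenvalue equation shows that $(p(j)-p(j-1))s_j$ is a polynomial in $j$. By Uvarov's formula \cite{U}, adding a mass $A$ at a point $c$ to a measure changes $s_j$ by
\begin{equation}\label{eq:uvarov}
-\frac{P_j(c)}{P_{j-1}(c)}\Big(1-\frac{\tau_{j-1}}{\tau_j}\Big),\qquad
\tau_j=1+AK_j,\quad K_j=\sum_{i<j}\frac{P_i(c)^2}{\|P_i\|^2}.
\end{equation}
For the weight $t^ae^{-t}$ and $c=0$, we have $P_j(0)/P_{j-1}(0)=-(j+a)$, and $K_j$ is proportional to $\Gamma(j+a+1)/\Gamma(j)$. The two distinct ratios $\tau_{j-1}/\tau_j$ and $K_{j-1}/K_j$ are thus rational in $j$. Hence $K_j$ is rational, and $a$ is an integer. The change \eqref{eq:uvarov} now equals $(a+1)(1-1/\tau_j)$. So $\tau_j$, which has degree $a+1$, divides $p(j)-p(j-1)$. This forces $\deg p=2$, $a=0$, $\tau_j=1+Aj$ and $\lambda=1+2/A$.
\end{proof}

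\subsection{Proof of necessity in Theorem \ref{thm:main}}
We use the coordinates of Theorem \ref{thm:flag}.

\medskip\noindent\emph{Step 1: separation of variables.}
The space $\CF_m$ is stable under the projection onto $\CV_n$ for $n\ge n_0$, because it is stable under $D$. Suppose this holds in all degrees at least $n$, and let $J$ be the projection of $\CF_m$ to $\CV_{n-1}$. Multiplication by $y$ preserves $\CF_m$, so the injective map $y_-y_+$ sends $J$ into $\CF_m\cap\CV_{n-1}\subset J$. Hence $J\subset\CF_m$. By descent, $\CF_m=\bigoplus_n(\CF_m\cap\CV_n)$.

The orthogonal complement of $\CF_{m-1}$ in $\CF_m$ is stable under $y$, and it meets each $\CV_n$ with $n\ge m$ in a line. It therefore equals $\CC[y]Q_m$, where $Q_m\in\CV_m$ is monic of degree $m$ in $z$. Consequently
\begin{equation}\label{eq:rec}
zQ_m=Q_{m+1}+b_m(y)Q_m+c_m(y)Q_{m-1},\qquad\deg b_m\le1,\quad\deg c_m\le2 .
\end{equation}
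The functionals $\ell_m(\phi)=\ell(\phi Q_m^2)$ on $\RR[y]$ are positive definite, and $\ell_m=c_m\ell_{m-1}$. Moreover $D(\phi Q_m)=(D_m\phi)Q_m$, where $D_m$ is the part of $D$ of charge zero with $z\partial_z$ replaced by $m$. Thus $D_m$ is polynomial in $m$, and it is spectral for $\ell_m$ with eigenvalues $p(j+m)$.

\medskip\noindent\emph{Step 2: the law of $Y$.}
Apply Proposition \ref{prop:1D} to each $\ell_m$. These measures have exponential moments, so $\ell_m=c_m\ell_{m-1}$ holds as an identity of measures. After an affine change of $y$, their densities are therefore all proportional to $e^{-y^2/2}$, or all to $y^{\a_m}e^{-y}$, or all to $y^{\a_m}(1-y)^{\b_m}$. The exponents increase in integer steps of size at most two.

Since $D_m$ is symmetric, its two top coefficients determine the logarithmic derivative of the density. Hence $\a_m$ and $\b_m$ are eventually rational in $m$. So for large $m$,
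$$
\a_m=\a+\k m,\qquad\b_m=\b+\k'm,
$$
with nonnegative integers $\k,\k'$ and $\k+\k'\le2$. A missing exponent is given slope $0$. By reflection we may assume $\k\ge\k'$.

If $\k=0$, the $\ell_m$ are proportional for large $m$. The $(e-1)$-th difference of $D_m$ in $m$ has eigenvalues of degree one, so these $\ell_m$ are multiples of $\sN$ or $\sG_\a$.

Let $\k>0$. For large $m$, a mass can occur only at an endpoint where $c_m$ does not vanish. This leaves only the possibility
$$
\ell_m\propto y^{\a_m}(1-y)^\b dy+A\delta_1 ,
$$
with $A$ independent of $m$. Suppose $A>0$. In \eqref{eq:uvarov} we then have
\begin{align*}
\frac{P_j(1)}{P_{j-1}(1)}&=\frac{(j+\b)(j+\a_m+\b)}{(2j+\a_m+\b)(2j+\a_m+\b-1)},\\
K_j&=\frac{\Gamma(j+\b+1)\Gamma(j+\a_m+\b+1)}{\Gamma(\b+1)\Gamma(\b+2)\Gamma(j)\Gamma(j+\a_m)}.
\end{align*}
Without the mass, $s_j=-j(j+\a_m)/(2j+\a_m+\b)$. With the mass, $s_j$ is a polynomial in $(j,m)$ divided by $p(j+m)-p(j+m-1)$. Hence $\tau_{j-1}/\tau_j$ is rational in $(j,m)$, and its denominator has only linear factors. As before, $K_j$ is rational, so $\b$ is an integer and
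$$
\tau_j=1+A'(j)_{\b+1}(j+\a+\k m)_{\b+1}.
$$
This polynomial equals $1$ on two nonparallel lines of the $(j,m)$-plane, so it has no linear factor. It must then divide $\tau_{j-1}$, which is impossible. Thus $\ell_m$ has no masses for large $m$.

In the Jacobi case, the argument in Section 2 shows that $p(j+m)$ is a polynomial in $j(j+\a_m+\b_m+1)$. So $p$ is symmetric about $m-(\a_m+\b_m+1)/2$ for every large $m$, which forces $\k+\k'=2$.

Put $\rho^2=y^\k(1-y)^{\k'}$. We have arrived at the pairs $(Y,\rho)$ in the table. Moreover $p=\tilde p\circ\theta$ for a monic polynomial $\tilde p$, and
\begin{equation}\label{eq:Dm}
D_m=\tilde p\big(\theta(m)-L_m\big)
\end{equation}
for large $m$. Both sides are polynomial in $m$, so \eqref{eq:Dm} holds for all $m\ge0$. Its two top coefficients show that the formulas for $\a_m$ and $\b_m$ hold for all $m$. The functional $\ell_m$ and its classical density then have the same orthogonal polynomials in large degrees. By the three-term recurrence they have the same ones in all degrees. Hence every $\ell_m$ is classical, and $c_m=\varkappa_m\rho^2$ with constants $\varkappa_m>0$.

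\medskip\noindent\emph{Step 3: an operator on the fibers.}
On $\CC(y)[z]=\bigoplus\CC(y)Q_m$ define
$$
M(\phi Q_m)=m\phi Q_m,\qquad\nabla(\phi Q_m)=\big(\phi'+m(\rho'/\rho)\phi\big)Q_m .
$$
By \eqref{eq:Lm} and \eqref{eq:Dm}, $D=\tilde p\big(-h_2\nabla^2-h_1\nabla+u(y,M)\big)$. This holds on polynomials, and hence on $\CC(y)[z]$, since a power of $\ad y$ annihilates both sides.

Let $\mathcal R$ be the algebra of differential operators with coefficients in $\CC(y)[z]$, and let $k=\deg\tilde p$. We have $[\nabla,y]=1$ and $[M,y]=[M,\nabla]=0$. So $(\ad y)^{2k-1}D$ is a nonzero multiple of $h_2^k\nabla$ plus a function of $y$, which gives $\nabla\in\mathcal R$. Next, $(\ad y)^{2k-2}D$ is a nonzero multiple of $h_2^{k-1}u(y,M)$ plus an element of $\CC(y)[\nabla]$. Hence $u(y,M)$ and $(\partial_yu)(y,M)=[\nabla,u(y,M)]$ belong to $\mathcal R$. By \eqref{eq:u}, $\mathcal R$ contains
\begin{equation}\label{eq:fiber}
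\begin{cases}
M(M+\a),&\text{if }\rho=y,\\
M(M+2\a),&\text{if }\rho^2=y(1-y)\text{ and }\a=\b,\\
M,&\text{in all other cases.}
\end{cases}
\end{equation}
This operator commutes with $y$, so it involves only derivatives in $z$.

\medskip\noindent\emph{Step 4: the law of $X$.}
Fix a general point $y$ inside the support of $\ell_0$. By \eqref{eq:rec} and Favard's theorem, the polynomials $t\mapsto\rho^{-m}Q_m(y,\rho t)$ are orthogonal for a positive definite functional, with recurrence coefficients $b_m(y)/\rho(y)$ and $\varkappa_m$. By \eqref{eq:fiber}, this functional is one of those in the second part of Proposition \ref{prop:1D}.

For $\sN$, $\sG_a$, $\sK_\lambda$ and $\sB_{a,b}$, the sequence $\varkappa_m$ is proportional, respectively, to
$$
m,\qquad m(m+a),\qquad m^2\frac{\tau_{m-1}\tau_{m+1}}{\tau_m^2},\qquad
\frac{m(m+a)(m+b)(m+a+b)}{(2m+a+b)^2((2m+a+b)^2-1)},
$$
where $\tau_m=1+2m/(\lambda-1)$ and $a+b=\lambda-1$. So $(\varkappa_m)$ determines the law up to translation and reflection. Since $\varkappa_m$ does not depend on $y$, there is a single law $X$, with recurrence coefficients $\tilde b_m$ and $\varkappa_m$, such that
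$$
b_m(y)-b_0(y)=\pm\rho(y)(\tilde b_m-\tilde b_0).
$$
If $\rho$ is not a polynomial, both sides must vanish, and $X$ is symmetric; we then center it. If $\rho$ is a polynomial, one sign holds for infinitely many $y$, and hence for all $y$.

After replacing $z$ by $\pm z$ plus an affine function of $y$, we therefore have $Q_m=\rho^mq_m(z/\rho)$, where $q_m$ are the monic orthogonal polynomials of $X$. The functional $\ell$ and the law of $(Y,\rho(Y)X)$ agree on $\CC[y]$, and both vanish on $\CC[y]Q_m$ for $m\ge1$. Hence they have the same moments. A further affine change of $z$ puts $X$ in standard form.

It remains to read off the possibilities from \eqref{eq:fiber} and Proposition \ref{prop:1D}.
\begin{itemize}
\item If $\rho=1$, we obtain families 1--3, possibly after exchanging the variables.
\item If $\rho=\sqrt y$, symmetry forces $X=\sN$, which is family 6.
\item If $\rho=\sqrt{y(1-y)}$, symmetry leaves family 13 and, when $\a=\b$, family 5. In family 5 the beta variable $X$ is understood to be centered.
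\item If $\rho=y$ and $X$ is $\sN$, $\sG_a$ or $\sK_\a$, we obtain families 7--12.
\item If $\rho=y$ and $X=\sB_{a,b}$ with $a+b+1=\a$, then $Y=\sB_{\a,\b}$ gives family 4. For $Y=\sG_\a$, the variables $YX$ and $Y(1-X)$ are independent with laws $\sG_a$ and $\sG_b$, which is family 3.
\end{itemize}
This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
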